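\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bW}{\mathbf W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}

\title{Fusion products of permutation twisted modules without rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

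\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra and let $g,h\in S_k$ act on $V^{\otimes k}$. We compute fusion products of $g$-twisted with $h$-twisted modules for arbitrary $V$, under a $C_1$-cofiniteness condition on the modules, when the transposition lengths of $g$ and $h$ add up to that of $gh$. For $C_2$-cofinite $V$ we compute them for all $g,h$. Examples show that the conditions in the first result cannot be dropped.
\end{abstract}

\section{Introduction}

The subject of this paper is the fusion of twisted modules in permutation orbifolds of vertex operator algebras that need not be rational. For a $k$-cycle $\sigma$, Barron, Dong and Mason \cite{BDM} attached to each $V$-module $N$ a $\sigma$-twisted $V^{\otimes k}$-module $T_\sigma(N)$. Dong, Li, Xu and Yu \cite{DLXY} proved
\begin{equation}\label{old}
(M_1\otimes\cdots\otimes M_k)\boxtimes T_\sigma(N)\simeq T_\sigma(M_1\boxtimes\cdots\boxtimes M_k\boxtimes N)
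\end{equation}
for regular, self-dual $V$ of CFT type, and deduced a formula for arbitrary $\sigma\in S_k$. Their proof relies on associativity in the module category of the fixed-point algebra.

Gui \cite{G} then identified permutation twisted conformal blocks with untwisted blocks on a branched covering, for direct sums of tensor products of modules. He used this to determine all twisted fusion rules when $V$ is rational and $C_2$-cofinite. For cyclic groups these rules were also computed in \cite{DXY}, and the corresponding results for semisimple modular categories are in \cite{BS,BJ,De}. Beyond the rational case, Huang \cite{H3} constructed the tensor category of $C_1$-cofinite modules for any $V$, and Moriwaki \cite{Mo} studied their genus zero blocks. For $C_2$-cofinite $V$, Gui and Zhang \cite{GZ1,GZ3} proved factorization in all genera, and Riesen \cite{R} obtained crossed tensor categories of twisted modules in the simple CFT type case. We know of no computation of permutation twisted fusion products in either generality. Giving one is our purpose.

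We now state the results. Modules are grading-restricted, $L(0)$ need not be semisimple, and $\boxtimes$ is defined by the universal property among such modules (see Section 2). Let $c(g)$ be the number of cycles of $g\in S_k$, fixed points included. Then $\ell(g)=k-c(g)$ is the least number of transpositions with product $g$. The construction of \cite{BDM} identifies $V^{\otimes c(g)}$-modules $M$ with $g$-twisted modules $T_g(M)$.

A pair $g,h$ determines a covering $C\to\PP^1$ of degree $k$, unramified outside $1,0,\infty$. The points above $1,0,\infty$ correspond to the cycles of $g,h,gh$. The components of $C$ correspond to the orbits $O$ of $\langle g,h\rangle$. If $O$ contains $a_O,b_O,c_O$ cycles of $g,h,gh$, the genus $\gamma_O$ of its component satisfies $2\gamma_O=|O|+2-a_O-b_O-c_O$. Hence
\begin{equation}\label{length}
\ell(g)+\ell(h)-\ell(gh)=2\sum_O(\gamma_O+c_O-1).
\end{equation}

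Our first theorem extends the three-point case of Gui's correspondence to modules that are not sums of tensor products, an extension proposed in \cite{G}. It is needed even when the two factors are tensor products, because a universal property must be tested on all modules.

\begin{ThA}
Let $V$ be any vertex operator algebra and $g,h\in S_k$. Let $M,N,W$ be modules for $V^{\otimes c(g)}$, $V^{\otimes c(h)}$, $V^{\otimes c(gh)}$. The intertwining maps of type $\binom{T_{gh}(W)}{T_g(M)\ T_h(N)}$ are exactly the $V$-conformal blocks on $C$ for $M\otimes N\otimes W'$.
\end{ThA}

The main result of the paper makes no assumption on $V$.

\begin{ThB}
Let $V$ be any vertex operator algebra and suppose $\ell(g)+\ell(h)=\ell(gh)$, so that the orbits $O$ are the cycles of $gh$. Attach finitely generated $V$-modules $M_i$ and $N_j$ to the cycles of $g$ and $h$. Assume that in each $O$ at most one of them fails to be $C_1$-cofinite. List the modules in $O$ as $S_1,\dots,S_n$, in any order for which $S_1,\dots,S_{n-1}$ are $C_1$-cofinite, and put
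\[
P_O=S_1\boxtimes(S_2\boxtimes\cdots(S_{n-1}\boxtimes S_n)\cdots).
\]
Then all the tensor products involved exist, and
\[
T_g\Big(\bigotimes_iM_i\Big)\boxtimes T_h\Big(\bigotimes_jN_j\Big)\simeq T_{gh}\Big(\bigotimes_OP_O\Big).
\]
In particular, \eqref{old} holds for every $V$ when the $M_i$ are $C_1$-cofinite and $N$ is finitely generated.
\end{ThB}

The case $g=1$ contains Theorems B and C of \cite{DLXY}, since all modules of a regular $V$ of CFT type are $C_1$-cofinite. Noncommuting pairs are also allowed. For example, $T_{(12)}(M\otimes V)\boxtimes T_{(23)}(V\otimes N)\simeq T_{(123)}(M\boxtimes N)$.

The proof rests on two statements about untwisted modules. The tensor product of a $C_1$-cofinite module with any finitely generated module exists (Theorem \ref{exist}), and iterated products of this kind represent genus zero blocks (Theorem \ref{fact}). When every factor is $C_1$-cofinite, such statements belong to the theory developed in \cite{N,Mi,Mo,H3}, whose methods we build on. The new point is that one factor need not be $C_1$-cofinite.

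For the remaining pairs $g,h$ we assume that $V$ is $C_2$-cofinite. In Section 6 we define a $V$-module $H$, attached to a handle, and for each $V$-module $S$ a $V^{\otimes c}$-module $\delta_c(S)$, with $\delta_1(S)=S$ and
\begin{equation}\label{delta}
\Hom(\delta_c(S),W_1\otimes\cdots\otimes W_c)\simeq\Hom\big(S,(W_1'\boxtimes\cdots\boxtimes W_c')'\big).
\end{equation}

\begin{ThC}
Let $V=\bigoplus_{n\ge0}V_n$ be $C_2$-cofinite and let $g,h\in S_k$ be arbitrary. Any $g$-twisted module and any $h$-twisted module have a tensor product. For all $V$-modules $M_i,N_j$, with $P_O$ as above,
\[
T_g\Big(\bigotimes_iM_i\Big)\boxtimes T_h\Big(\bigotimes_jN_j\Big)\simeq T_{gh}\Big(\bigotimes_O\delta_{c_O}\big(H^{\boxtimes\gamma_O}\boxtimes P_O\big)\Big).
\]
\end{ThC}

Here $V$ need not be rational, simple or self-dual. Theorem C is deduced from Theorem A and the results of Gui and Zhang, who anticipated this link with permutation orbifolds in \cite{GZ1}. The other three theorems do not use their results.

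One might hope to remove the remaining hypotheses of Theorem B. This is not possible.

\begin{ThD}
(1) If $\ell(g)+\ell(h)\ne\ell(gh)$ and $V$ is the rank one Heisenberg vertex operator algebra, then $T_g(V^{\otimes c(g)})\boxtimes T_h(V^{\otimes c(h)})$ does not exist.

(2) If $V$ is a universal Virasoro vertex operator algebra and $M$ is a Verma module, then $(M\otimes V)\boxtimes T_{(12)}(M)$ does not exist.

(3) There are a simple $V$ of CFT type and irreducible modules $M_1,M_2,M_3$ such that $M_i\boxtimes M_j=0$ for all $i\neq j$, while $(M_1\otimes M_2)\boxtimes T_{(12)}(M_3)$ exists and is irreducible.
\end{ThD}

Part (1) shows that Theorem B covers exactly the pairs $g,h$ for which such a statement can hold for all $V$. Part (2) shows that ``at most one'' cannot be relaxed to ``at most two''. By part (3), formula \eqref{old} can fail for every ordering and bracketing even when both sides exist.

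The paper is arranged as follows. Section 2 fixes definitions and proves a residue identity. In Section 3 this identity yields a weak module of partial conformal blocks, which we use in Section 4 to study untwisted tensor products. Theorem A is proved in Section 5, Theorems B and C in Section 6, and Theorem D in Section 7.

{\bf Notations:} $\Z_+=\{0,1,2,\dots\}$, and $W'$ is the graded dual of $W$. For $v\in V$, the vector $v^i\in V^{\otimes k}$ has $v$ in position $i$ and $\mathbf 1$ elsewhere. Permutations act by $gv^i=v^{g(i)}$.

\section{Basics}

Let $U$ be a vertex operator algebra in the sense of \cite{FHL} and $g$ an automorphism of order $T$. Weak $g$-twisted modules are as in \cite{DLXY}. Thus the substitution $x\mapsto e^{2\pi i}x$ turns $Y(u,x)$ into $Y(g^{-1}u,x)$.

\begin{definition}\label{module}
A \emph{$g$-twisted module} is a weak one which is a direct sum of finite-dimensional generalized eigenspaces of $L(0)$, with eigenvalues in finitely many sets $\lambda+\frac1T\Z_+$. For $U=V^{\otimes k}$ and $g\in S_k$, we impose the same condition on the eigenvalues of the $L(0)$-operator of $V^{\otimes O}$, for each cycle $O$ of $g$.
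\end{definition}

The last requirement is automatic for finitely generated modules, because the subalgebras $V^{\otimes O}$ commute. Dropping it for the target modules $W$ would not affect the universal property below, since $W'$ is the union of its finitely generated submodules.

Let $N$ be a $V$-module. The \emph{degree} of a homogeneous vector is its weight minus the least weight of $N$ in the same coset of $\Z$. We write $N^{\le b}$ for the span of the vectors of degree at most $b$. The module $M$ is \emph{$C_1$-cofinite} if the vectors $v_{-1}m$ with $\wt v>0$ span a subspace of finite codimension. Such a module is finitely generated.

The \emph{level} of a mode $v_n$ is $n+1-\wt v$; the mode lowers degrees by this amount. The operator $v_n^o$ defined by
\[
Y^o(v,x)=\sum_n v_n^ox^{-n-1}=Y\big(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}\big)
\]
raises degrees by the same amount. It is the transpose of $v_n$ on the contragredient module.

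\begin{remark}\label{single}
In a weak module, $u_mv_nw$ is a linear combination of vectors $v'_lw$, where the level of $v_l'$ is the sum of the levels of $u_m$ and $v_n$ \cite[Proposition 4.5.7]{LL}. So if $N^{\le b}$ generates $N$, then $N$ is spanned by $N^{\le b}$ and the vectors $v_nw$ with $w\in N^{\le b}$ and negative level. The same holds for the vectors $v_n^ow$ of positive level.
\end{remark}

Let $\Sigma\subset\PP^1$ be finite and contain $\infty$. We shall consider a ring $R$ of rational functions, a space $\fS$ of sections and a space $\bW$, in two settings.

\emph{Untwisted setting.} Put $R=\C(x)$ and $\fS=V\otimes R$. Place a weak $V$-module at each finite point of $\Sigma$ and a module at $\infty$, and let $\bW$ be their tensor product.

\emph{Twisted setting.} Put $\Sigma=\{1,0,\infty\}$ and $R=\C[x,x^{-1},(x-1)^{-1}]$, and let $G=\langle g,h\rangle\subset\mathrm{Aut}(U)$ be finite. Consider algebraic functions on the lower half-plane that continue holomorphically along all paths in $\C\setminus\{0,1\}$. Let $\mu_1,\mu_0$ denote continuation counterclockwise around $1,0$. Continuation around a large circle is then $\mu_0\mu_1$. Let $A$ be the ring of functions fixed by the kernel of the homomorphism $\mu_1\mapsto g^{-1}$, $\mu_0\mapsto h^{-1}$. It is the coordinate ring of an unramified Galois covering of $\C\setminus\{0,1\}$ with group $G$. Put $\fS=(U\otimes A)^G$. Let $\bW=W_1\otimes W_2\otimes W_3'$, placed at $1,0,\infty$, where $W_1,W_2,W_3$ are twisted by $g,h,gh$.

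In both settings $\fS$ is a vertex algebra, with
\[
(u\otimes f)_n(u'\otimes f')=\sum_{j\ge0}u_{n+j}u'\otimes\frac{f^{(j)}}{j!}f'.
\]
For $s=\sum u\otimes f$ and finite $p$, let $s_p(x)=\sum f(x)Y(u,x-p)$ act on the factor at $p$. Here $f$ is expanded at $p$, with $-\pi<\arg(x-p)<0$. At $\infty$ we expand in descending powers of $x$, and use $Y^o(u,x)$ or the transpose of $Y_{W_3}(u,x)$. By $G$-invariance, only integral powers occur in $s_p(x)$. Set
\[
[s]=\sum_{p\in\Sigma}\Res_{x=p}s_p(x)\,dx,\qquad v[f]=[v\otimes f],
\]
where $\Res_{x=\infty}$ is minus the coefficient of $x^{-1}$.

\begin{definition}
An \emph{intertwining map of type $\binom{W_3}{W_1\ W_2}$} is a functional $\psi$ on $W_1\otimes W_2\otimes W_3'$ with $\psi\circ[s]=0$ for all $s\in\fS$. A \emph{tensor product} $W_1\boxtimes W_2$ is a $gh$-twisted module that represents the space of intertwining maps as a functor of $W_3$.
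\end{definition}

For commuting $g,h$, this condition is the Jacobi identity of \cite{DLXY} at $z_2=1$. In general it is the residue form of the analytic continuation property in \cite{H2,G}; see also \cite{Du} for branched coverings in this context. Regarding $\psi$ as a map $I$ into the completion of $W_3$, one recovers a logarithmic intertwining operator by the usual formula \cite{HLZ}
\begin{equation}\label{IY}
\cY(w_1,z)w_2=z^{L(0)}I(z^{-L(0)}w_1\otimes z^{-L(0)}w_2).
\end{equation}

For $s,s'\in\fS$ and $n\in\Z$, define
\[
D_n(s,s')=\sum_{p\in\Sigma}\Res_{y=p}\,[(x-y)^ns]\,s'_p(y)\,dy .
\]
Here $(x-y)^n$ is expanded in the local parameter $y-p$ or $1/y$, with coefficients in $R$. On each vector of $\bW$ the sum is finite.

\begin{lemma}\label{res}
We have $[s_ns']=D_n(s,s')-(-1)^nD_n(s',s)$.
\end{lemma}

\begin{proof}
Both terms on the right are sums over pairs $(q,p)$, with $s$ acting at $q$ and $s'$ at $p$. If $q\neq p$, the two fields commute and the two expansions of $(x-y)^n$ agree, so the contributions cancel. If $q=p$ is finite, the contribution is
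\[
\Res_{x=p}\Res_{y=p}\big((x-y)^ns_p(x)s_p'(y)-(-y+x)^ns'_p(y)s_p(x)\big),
\]
with the standard expansions. By the (twisted) Jacobi identity this is $\Res_{y=p}(s_ns')_p(y)$. At $\infty$ we transpose the same identity. Transposition reverses the products, and the resulting sign is the sign in $\Res_{y=\infty}$.
\end{proof}

\begin{lemma}\label{gen}
In the twisted setting, let $E$ be a $G$-stable subspace that generates $U$ as a vertex algebra. If $\psi\circ[s]=0$ for all $s\in(E\otimes A)^G$, then $\psi$ is an intertwining map.
\end{lemma}

\begin{proof}
Let $K$ be the set of $s\in\fS$ such that $\psi\circ[as]=0$ for all $a\in R$. It contains $(E\otimes A)^G$, and it contains $\mathbf 1\otimes R$ by the residue theorem. Since $a(s_ns')=s_n(as')$, Lemma \ref{res} shows that $K$ is closed under all products. So is $AK\subset U\otimes A$, because $(as)_n(a's')=\sum_j\frac{a^{(j)}}{j!}a'\,s_{n+j}s'$. By Galois descent $A\cdot(E\otimes A)^G=E\otimes A$. Hence $AK=U\otimes A$, and averaging over $G$ gives $K=\fS$.
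\end{proof}

We recall conformal blocks from \cite{FB,G,GZ1}. Let $C$ be a compact Riemann surface with $n$ marked points meeting every component, and with local coordinates at these points. Let $\mathcal V$ be the sheaf of vertex algebras on $C$. Every local coordinate trivializes $\mathcal V$. Meromorphic sections of $\mathcal V\otimes\Omega_C$ with poles only at the marked points act on a $V^{\otimes n}$-module $\bW$ by the sum of their residues. The space $B_C(\bW)$ of \emph{conformal blocks} consists of the functionals that they annihilate. Up to natural isomorphism, it is unchanged if the local coordinates are changed or if $V$ is inserted at an additional point.

On $\PP^1$ with coordinates $x-p$ and $1/x$, we write $B(\bW)$. In this case the condition is that $\psi\circ v[f]=0$ for all $f$ regular outside $\Sigma$.

\begin{lemma}\label{union}
For $i=1,2$, suppose that $B_{C_i}(\bW_i\otimes X)\simeq\Hom(X,Q_i)$ naturally in the $V^{\otimes c_i}$-module $X$, where $Q_i$ is a module. Then
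\[
B_{C_1\sqcup C_2}(\bW_1\otimes\bW_2\otimes X)\simeq\Hom(X,Q_1\otimes Q_2)
\]
naturally in the $V^{\otimes(c_1+c_2)}$-module $X$.
\end{lemma}

\begin{proof}
The generalized eigenspaces of the second $L(0)$ decompose $X$ into $V^{\otimes c_1}$-modules. So a block $\psi$ gives, for each $w_2\in\bW_2$, a unique homomorphism $X\to Q_1$. These maps form a functional on $Q_1'\otimes\bW_2\otimes X$. By uniqueness, its restriction at each element of $Q_1'$ is a block on $C_2$. Repeating the argument gives a pairing of $Q_1'\otimes Q_2'$ with $X$ that is invariant for both factors, that is, a homomorphism $X\to Q_1\otimes Q_2$. Composition with the two universal blocks is the inverse map.
\end{proof}

\section{Weak $V$-module $\cH(\bW)$ of partial conformal blocks}

We work in the untwisted setting with $0\notin\Sigma$. The following construction is a several-point form of the compatibility condition of \cite{HLZ} and of Li's analogue of the Hom functor \cite{Li1}; compare \cite{DLXY,GZ1}.

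Let $R_0$ be the ring of rational functions regular outside $\Sigma\cup\{0\}$. Let $\cH(\bW)$ consist of the $\psi\in\bW^*$ with the following property: for each $v\in V$, we have $\psi\circ v[f]=0$ whenever $f\in R_0$ vanishes to sufficiently high order at $0$. Put $v_n\psi=-\psi\circ v[x^n]$. Then
\begin{equation}\label{star}
\psi\circ v[f]=-\Res_{x=0}f(x)Y(v,x)\psi\qquad(f\in R_0).
\end{equation}

\begin{proposition}\label{hom}
The space $\cH(\bW)$ is a weak $V$-module. For every weak module $N$ placed at $0$, we have $B(N\otimes\bW)=\Hom(N,\cH(\bW))$.
\end{proposition}

\begin{proof}
Lemma \ref{res} with $n=0$ gives $[u[f],v[f']]=\sum_{j\geq0}(u_jv)[f^{(j)}f'/j!]$. Hence each $v_n$ preserves $\cH(\bW)$. The residue theorem gives $Y(\mathbf 1,x)=1$.

Take $s=u\otimes x^a$ and $s'=v\otimes x^b$. By \eqref{star},
\[
\psi\circ D_n(s,s')=-\sum_{p\in\Sigma}\Res_{y=p}\Res_{x=0}(x-y)^nx^a\,(Y(u,x)\psi)\circ s'_p(y).
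\]
Since $p\ne0$, we may expand $(x-y)^n$ in $x$ first, and only finitely many terms contribute. Applying \eqref{star} again, we obtain
\[
\psi\circ D_n(s,s')=\Res_x\Res_y(-y+x)^nx^ay^b\,Y(v,y)Y(u,x)\psi.
\]
There is a symmetric formula for $D_n(s',s)$. Also $\psi\circ[s_ns']=-\sum_j\binom aj(u_{n+j}v)_{a+b-j}\psi$. So Lemma \ref{res} is precisely the component form of the Jacobi identity.

Finally, by \eqref{star}, a functional $\psi$ is a block if and only if $w\mapsto\psi(w\otimes\cdot\,)$ is a homomorphism from $N$ to $\cH(\bW)$.
\end{proof}

\section{Tensor products with $C_1$-cofinite modules}

In this section $V$ is arbitrary.

\subsection{Existence}

The reduction modulo $C_1$ used below goes back to Nahm \cite{N}, and Miyamoto \cite{Mi} proved existence when both factors are $C_1$-cofinite. Since $V$ need not be finitely generated and $N$ need not be $C_1$-cofinite, we add a minimality argument.

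\begin{theorem}\label{exist}
If $M$ is $C_1$-cofinite and $N$ is finitely generated, then $M\boxtimes N$ exists and is finitely generated.
\end{theorem}

\begin{proof}
Place $M$ at $1$ and $N$ at $\infty$, and put $\cH=\cH(M\otimes N)$. By Proposition \ref{hom} and the change of variable $x\mapsto1/x$, the intertwining maps of type $\binom W{M\ N}$ correspond naturally to $\Hom(W',\cH)$.

Let $\Omega_d\subset\cH$ be the subspace annihilated by all modes of level greater than $d$. It is zero for $d<0$. By Remark \ref{single}, a mode of level $j$ maps $\Omega_d$ into $\Omega_{d-j}$. Choose $e\geq0$ so that every homogeneous vector of $M$ of degree greater than $e$ is a sum of vectors $u_{-1}m$ with $\wt u>0$. Choose $b_0$ so that $N^{\le b_0}$ generates $N$, and set $b_d=b_{d-1}+d+e$. We claim:
\begin{equation}\label{claim}
\text{if $\psi\in\Omega_d$ vanishes on $M^{\le e}\otimes N^{\le b_d}$, then $\psi=0$.}
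\end{equation}

We first record a reduction step.

\smallskip
(R) \emph{Suppose that $\psi\in\cH$ is annihilated by the modes of positive level of every homogeneous $u$ with $0<\wt u\le r$. If $\psi$ vanishes on $M^{\le e}\otimes N^{\le b}$, then it vanishes on $M^{\le r}\otimes N^{\le b}$.}
\smallskip

Indeed, for such $u$ and $f=x^{\wt u}/(x-1)$, equation \eqref{star} gives $\psi\circ u[f]=0$. The operator $u[f]$ does not raise degrees on $N$. On $M$ it acts as $u_{-1}$ plus a combination of the $u_i$ with $i\ge0$. Induction on the degree in $M$ proves (R).

Now let $d=0$ in \eqref{claim}. By (R), $\psi$ vanishes on $M\otimes N^{\le b_0}$. For $v_n$ of positive level, the relation $\psi\circ v[x^n]=0$ expresses $\psi(m\otimes v_n^ow)$ through values of $\psi$ on $M\otimes w$. Remark \ref{single} then gives $\psi=0$.

Let $d>0$ and assume the claim for $d-1$. If $\psi\in\Omega_0$, we are done. Otherwise choose a homogeneous $v$ of least weight having a mode of positive level that does not annihilate $\psi$. Let $n$ be maximal with $v_n\psi\neq0$. The level of $v_n$ lies between $1$ and $d$, so $v_n\psi\in\Omega_{d-1}$. By \eqref{star} and the maximality of $n$,
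\[
v_n\psi=\pm\,\psi\circ v[x^n(x-1)^e].
\]
On $N$, the operator on the right raises degrees by at most $d+e$. On $M$ it involves only the $v_i$ with $i\ge e$. Hence it maps $M^{\le e}\otimes N^{\le b_{d-1}}$ into
\[
M^{\le e}\otimes N^{\le b_d}+M^{\le\wt v-1}\otimes N^{\le b_{d-1}}.
\]
The functional $\psi$ vanishes on the first summand by assumption. It vanishes on the second by (R) and the minimality of $\wt v$. By induction $v_n\psi=0$, a contradiction. This proves \eqref{claim}.

Thus each $\Omega_d$ is finite-dimensional and stable under $L(0)$, and $Q=\bigcup_d\Omega_d$ is a submodule. If $\psi\in\Omega_d\setminus\Omega_{d-1}$, then some mode of level $d$ sends $\psi$ to a nonzero element of $\Omega_0$. So a generalized eigenvector in $\Omega_d\setminus\Omega_{d-1}$ has weight $\lambda+d$, with $\lambda$ one of the finitely many weights of $\Omega_0$. It follows that $Q$ is a module in the sense of Definition \ref{module}.

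Every homomorphism $W'\to\cH$ has image in $Q$. Therefore $M\boxtimes N=Q'$. Let $P\subset Q'$ be the submodule generated by the weight spaces whose weights occur in $\Omega_0$. Its annihilator is a submodule of $Q$ that meets $\Omega_0$ trivially, so it is zero. Hence $P=Q'$.
\end{proof}

Let $W$ be a weak module. Call a logarithmic intertwining operator $\cY:M\otimes N\to W\{z\}[\log z]$ \emph{moderate} if there are a finite set $F\subset\C$ and an integer $K$ such that
\begin{equation}\label{mod}
z^{\deg m+\deg n}\,\cY(m,z)n\in\sum_{\alpha\in F}\sum_{j=0}^Kz^\alpha(\log z)^j\,W[[z]]
\end{equation}
for all homogeneous $m$ and $n$.

\begin{corollary}\label{moderate}
For $M,N$ as in Theorem \ref{exist} and any weak module $W$, moderate operators correspond naturally to $\Hom(M\boxtimes N,W)$.
\end{corollary}

\begin{proof}
The Jordan blocks of $L(0)$ on a finitely generated module have bounded size. So the universal operator is moderate by \eqref{IY}, and by universality its coefficients span $M\boxtimes N$.

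Conversely, let $\cY$ be moderate and let $W_0$ be the submodule spanned by its coefficients. By the $L(0)$-bracket formula, a coefficient of $z^\beta(\log z)^j$ in $\cY(m,z)n$ is a generalized eigenvector of weight $\wt m+\wt n+\beta$. So the weights of $W_0$ lie in finitely many sets $\lambda+\Z_+$, and its Jordan blocks have bounded size. Evaluation at $z=1$ gives a homomorphism $W_0'\to Q$. By \eqref{IY} it is injective, since the coefficients span $W_0$. Thus $W_0$ is a module, and $\cY$ factors uniquely through $M\boxtimes N$.
\end{proof}

\subsection{From conformal blocks to iterated tensor products}

We use differential equations with a regular singular point, following the method of \cite{H1}.

\begin{theorem}\label{fact}
Let $S_1,\dots,S_{n-1}$ be $C_1$-cofinite and $S_n$ finitely generated. Place these modules at distinct finite points of $\PP^1$, and place a module $X$ at $\infty$. Then, naturally in $X$,
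\[
B(S_1\otimes\cdots\otimes S_n\otimes X)\simeq\Hom(X,P'),\qquad P=S_1\boxtimes(\cdots(S_{n-1}\boxtimes S_n)\cdots).
\]
\end{theorem}

\begin{proof}
Both sides turn directed unions of submodules of $X$ into inverse limits. So we may assume that $X$ is finitely generated. The case $n=1$ is the description of homomorphisms as invariant pairings.

Let $n\geq2$. After a translation, $N=S_n$ is at $0$, $M=S_{n-1}$ is at $z_0$, and the other $S_j$ are at points $y_j$. Put $\bW=S_1\otimes\cdots\otimes S_{n-2}\otimes X$. By Theorem \ref{exist} and induction, it suffices to prove
\begin{equation}\label{step}
B(M\otimes N\otimes\bW)\simeq B((M\boxtimes N)\otimes\bW).
\end{equation}

\emph{Step 1: a connection.} Let the position $z$ of $M$ vary. Put $\cO=\C[z,(z-y_j)^{-1}]$ and $\cO'=\cO[z^{-1}]$. Let $\mathcal M$ be the quotient of $\cO'\otimes M\otimes N\otimes\bW$ by the images of all $v[f]$ with
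\[
f\in\cO'[x,x^{-1},(x-z)^{-1},(x-y_j)^{-1}].
\]
The dual of its fiber at $z_0$ is the left side of \eqref{step}. Let $\nabla=\partial_z+L(-1)$, with $L(-1)$ acting on $M$. Then $[\nabla,v[f]]=v[\partial_zf]$, so $\nabla$ is a connection on $\mathcal M$.

Call the vectors $z^{\deg m+\deg w}m\otimes w\otimes w'$, for homogeneous $m\in M$, $w\in N$ and any $w'\in\bW$, \emph{normalized}. Their images span an $\cO$-submodule $\Lambda\subset\mathcal M$ that is stable under $z\nabla$.

\emph{Step 2: $\Lambda$ is finitely generated.} Let $r=\wt v$. On $M$ and on $N$, the operator $z^{r-1-i}v_i$ sends normalized vectors to normalized vectors. In terms of these operators, the coefficients of $v[f]$ on $N$ and $M$ are the Laurent coefficients of $z^{1-r}f(z\xi)$ at $\xi=0$ and $\xi=1$. Consider the functions
\[
z^{r-1-l}x^l\ \ (l\le r-2),\qquad x^l\ \ (l\ge r),\qquad \frac{zx^{r-1}}{x-z},\qquad\frac{x^{r-1}}{x-y_j}.
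\]
For each of them these coefficients lie in $\cO$, and so do the coefficients of $f$ at the $y_j$ and at $\infty$. They therefore give $\cO$-linear relations among normalized vectors.

Choose $b$ so that $N^{\le b}$ generates $N$ and $X^{\le b}$ generates $X$. By Remark \ref{single}, the first family of relations reduces the factor in $N$ to $N^{\le b}$. The second family then reduces the factor in $X$ to $X^{\le b}$, without raising degrees in $N$.

For $r>0$, the last two families raise degrees in neither $N$ nor $X$. They act as a unit multiple of the (normalized) operator $v_{-1}$ on $M$ or $S_j$. All their other terms raise the total degree in $M\otimes S_1\otimes\cdots\otimes S_{n-2}$ by at most $r-1$. By $C_1$-cofiniteness and induction on this total degree, $\Lambda$ is spanned by normalized vectors of bounded degree.

\emph{Step 3: formal solutions.} Now $\mathcal M=\Lambda[z^{-1}]$ is a finitely generated module with a connection, so it is locally free. Hence $\Lambda$ is free over the principal ideal domain $\cO$. In a basis of $\Lambda$, horizontal functionals are the solutions of a system $z\psi'=A(z)\psi$, with $A$ holomorphic away from the $y_j$.

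Near $0$, all solutions of such a system are finite sums of terms $z^\alpha(\log z)^j$ times power series, and all formal solutions of this shape converge \cite[Chapter 4]{CL}. Continue the solutions along a fixed path to $z_0$. This identifies the left side of \eqref{step}, naturally in $X$, with the space of linear maps
\[
\cY:M\otimes N\to\bW^*\{z\}[\log z]
\]
that satisfy \eqref{mod}, the $L(-1)$-derivative property, and the relations given by all $v[f]$.

\emph{Step 4: these maps are the moderate operators with values in $\cH(\bW)$.} Let $f\in R_0$ be independent of $z$ and vanish to order $L$ at $0$. Then $z^{1-r}f(z\xi)$ is divisible by $z^{L+1-r}$. By \eqref{mod}, for fixed $m$ and $w$ and large $L$, the action of $v[f]$ on $M\otimes N$ contributes nothing to a given coefficient of $\cY(m,z)w$. This holds uniformly on $\bW$. So the relations force every coefficient of $\cY$ to lie in $\cH(\bW)$.

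Next take $f=x^a(x-z)^{a'}$, and expand it in powers of $z$ at the $y_j$ and at $\infty$. By the definition of the action on $\cH(\bW)$, the relation for $v[f]$ becomes
\[
\Res_xx^a(x-z)^{a'}Y(v,x)\cY(m,z)-\Res_xx^a(-z+x)^{a'}\cY(m,z)Y(v,x)=\sum_{i\ge0}\binom aiz^{a-i}\cY(v_{a'+i}m,z).
\]
This is the Jacobi identity.

Conversely, a moderate operator with values in $\cH(\bW)$ satisfies the relations for these $f$. By partial fractions, it remains to treat $f=(x-y_j)^{-a}$. Write $f$ as a Taylor polynomial at $0$ plus a remainder of order $L$. The polynomial has been treated. For large $L$ the remainder contributes nothing to a given coefficient: on $M\otimes N$ by the estimate above, and on $\bW$ by the definition of $\cH(\bW)$.

By Corollary \ref{moderate}, the left side of \eqref{step} is therefore $\Hom(M\boxtimes N,\cH(\bW))$. By Proposition \ref{hom}, this is the right side.
\end{proof}

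\section{Permutation orbifolds}

Let $\Delta_m(x)$ be the operator of \cite{BDM}. It implements on $V$ the change of local coordinate $z\mapsto(x+z)^{1/m}-x^{1/m}$. Fix an element $i_O$ in each cycle $O$ of $g$. For a $V^{\otimes c(g)}$-module $M$, let $Y^O$ denote the action of the tensor factor labeled by $O$.

\begin{theorem}[\cite{BDM}]\label{BDM}
There is a unique $g$-twisted $V^{\otimes k}$-module structure $T_g(M)$ on $M$ such that, for each cycle $O$ of length $m$,
\begin{equation}\label{T}
Y(v^{g^j(i_O)},x)=Y^O(\Delta_m(t^m)v,t)\big|_{t=e^{-2\pi ij/m}x^{1/m}} .
\end{equation}
The functor $T_g$ is an isomorphism onto the category of $g$-twisted modules.
\end{theorem}

This is proved in \cite{BDM} for weak modules and a single cycle, and the general case follows. Indeed, a weak $g$-twisted module is a space with commuting twisted actions of the algebras $V^{\otimes O}$, and \eqref{T} and its inverse preserve commutation. The $L(0)$-operator of $V^{\otimes O}$ on $T_g(M)$ is $L^O(0)/m$ plus a constant. So the conditions of Definition \ref{module} correspond, and so do the graded duals.

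Let $G=\langle g,h\rangle$ and let $A$ be as in Section 2. The ring
\[
\{(f_1,\dots,f_k)\in A^k\mid \tau f_i=f_{\tau(i)}\text{ for all }\tau\in G\}
\]
is the coordinate ring of a $k$-sheeted unramified covering $\varphi:C^\circ\to\C\setminus\{0,1\}$. The function $f_i$ is the restriction of $f$ to the $i$-th sheet over the lower half-plane. Let $C$ be the compactification of $C^\circ$. It has the components and marked points described in the Introduction, and the genus formula there is the Riemann--Hurwitz formula.

For a cycle $O$ of $g$, $h$ or $gh$, of length $m$, let $t_O$ be the $m$-th root of $\varphi-1$, $\varphi$ or $\varphi$, respectively, that agrees with our chosen branch on the sheet $i_O$. As local coordinate we take $t_O$ above $1$ and $0$, and $1/t_O$ above $\infty$.

\begin{proof}[Proof of Theorem A]
Let $E\subset V^{\otimes k}$ be the span of all $v^i$. Then $(E\otimes A)^G$ is spanned by the sections $s=\sum_iv^i\otimes f_i$, where $v\in V$ and $f$ is regular on $C^\circ$.

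Let $O$ be a cycle of $h$ of length $m$. Since $h$ acts on $A$ as $\mu_0^{-1}$, we have $t_O=e^{-2\pi ij/m}x^{1/m}$ on the sheet $h^j(i_O)$. Summing \eqref{T} over the sheets gives
\[
\Res_{x=0}\sum_{i\in O}f_i(x)Y(v^i,x)\,dx=\Res_{t_O=0}f\,Y^O(\Delta_m(t_O^m)v,t_O)\,d\varphi .
\]
The right side is the action at this marked point of the section $v\otimes f\,d\varphi$ of $\mathcal V\otimes\Omega_C$, written in the trivialization given by $\varphi$. The operator $\Delta_m$ converts it to the trivialization given by $t_O$.

The same computation applies above $1$. Above $\infty$ it gives the transpose of the corresponding operator on $W$. By the definition of the contragredient module, this is the action on $W'$ in the coordinate $1/t_O$.

Since $\varphi$ is unramified on $C^\circ$, the sections $v\otimes f\,d\varphi$ span all meromorphic sections with poles only at the marked points. So $\psi$ is a conformal block if and only if $\psi\circ[s]=0$ for all $s\in(E\otimes A)^G$. As $E$ generates $V^{\otimes k}$, Lemma \ref{gen} completes the proof.
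\end{proof}

\section{Tensor products of permutation twisted $V^{\otimes k}$-modules}

By Theorems A and \ref{BDM}, the product $T_g(M)\boxtimes T_h(N)$ exists and equals $T_{gh}(P)$ if and only if
\begin{equation}\label{crit}
B_C(M\otimes N\otimes X)\simeq\Hom(X,P')
\end{equation}
naturally in the $V^{\otimes c(gh)}$-module $X$.

\begin{proof}[Proof of Theorem B]
By \eqref{length}, every component of $C$ is a sphere with exactly one point above $\infty$. Choose a global coordinate on it with a pole at that point, and change the local coordinates accordingly. Theorem \ref{fact} gives \eqref{crit} for this component, with $P=P_O$. Lemma \ref{union} then gives \eqref{crit} for $C$, with $P=\bigotimes_OP_O$.
\end{proof}

For the rest of this section, $V=\bigoplus_{n\ge0}V_n$ is $C_2$-cofinite. We use the existence theorem of \cite{GZ1} and the sewing-factorization theorem of \cite{GZ3}, in the following form.

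\begin{theorem}[Gui--Zhang]\label{GZ}
Let $F$ be a pointed compact Riemann surface with local coordinates, with $n$ incoming and $r$ outgoing points. Assume that each component contains an incoming point. Let $\bW$ be a $V^{\otimes n}$-module.

(1) There is a $V^{\otimes r}$-module $\boxtimes_F(\bW)$ such that $B_F(\bW\otimes X)\simeq\Hom(X,\boxtimes_F(\bW)')$ naturally in $X$.

(2) Let $C$ be obtained by sewing the outgoing points of $F$ to $r$ marked points of a second pointed surface $F_1$. Let $X$ be a module placed at the remaining points of $F_1$. Then sewing gives an isomorphism $B_{F_1}(\boxtimes_F(\bW)\otimes X)\simeq B_C(\bW\otimes X)$, natural in $X$.
\end{theorem}

Suppose that a surface is cut along disjoint analytic circles avoiding the marked points, and that the pieces are capped by pointed discs. The original surface is then a sewing of the capped pieces, so part (2) can be applied to such cuts.

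\begin{definition}
For a $V$-module $S$, let $\delta_c(S)=\boxtimes_F(S)$, where $F$ is a sphere with one incoming and $c$ outgoing points. Let $H=\boxtimes_F(V)$, where $F$ is a torus with one incoming and one outgoing point.
\end{definition}

\begin{lemma}
Up to isomorphism, $\delta_c(S)$ and $H$ do not depend on the choice of $F$. Moreover, \eqref{delta} holds.
\end{lemma}

\begin{proof}
A sphere with at most three marked points is unique up to its local coordinates. This settles $c\le2$. For $c>2$, cut along a circle enclosing the first two outgoing points and along a small circle around each of the others. This leaves a sphere with $c-1$ outgoing points and a disjoint union of spheres with at most three points. Theorem \ref{GZ}(2) and induction apply.

Two parallel circles cut the torus into two three-pointed spheres. So $H$ is the product of $\delta_2(V)$ along a sphere with two incoming points and one outgoing point.

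Finally, the left side of \eqref{delta} is $B(S\otimes W_1'\otimes\cdots\otimes W_c')$. Theorem \ref{GZ}(2) allows us to fuse the $W_i'$ one at a time, which gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem C]
Existence follows from \eqref{crit} and Theorem \ref{GZ}(1). For the formula, Lemma \ref{union} lets us treat one component, of genus $\gamma$ and with $c$ points above $\infty$.

Choose $\gamma$ disjoint one-holed tori in this component, avoiding the marked points, and insert $V$ at a point of each. By Theorem \ref{GZ}(2), each torus can be replaced by a point carrying $H$. The surface is now a sphere. A disc containing exactly two incoming points can likewise be replaced by one point carrying the tensor product of their modules. Repeating this leaves a sphere with $c$ outgoing points and one incoming point, which carries $H^{\boxtimes\gamma}\boxtimes P_O$. So \eqref{crit} holds with $P=\delta_c(H^{\boxtimes\gamma}\boxtimes P_O)$.
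\end{proof}

\begin{remark}
For a $k$-cycle $\sigma$ and $V$-modules $M,N$, Theorem C gives
\[
T_\sigma(M)\boxtimes T_{\sigma^{-1}}(N)\simeq\delta_k(M\boxtimes N).
\]
For odd $k$ it also gives
\[
T_\sigma(M)\boxtimes T_\sigma(N)\simeq T_{\sigma^2}\big(H^{\boxtimes(k-1)/2}\boxtimes M\boxtimes N\big).
\]
If $V$ is rational, then $\delta_2(V)=\bigoplus_LL\otimes L'$ and $H=\bigoplus_LL\boxtimes L'$, with $L$ running over the irreducible modules. This is the case treated in \cite{G,DXY}.
\end{remark}

\section{Necessity of the hypotheses}

We prove the three parts of Theorem D in turn.

\begin{proof}[Proof of (1)]
Let $\alpha$ be the Heisenberg generator and $F_\lambda$ the Fock modules. Take $X=\bigotimes_pF_{\lambda_p}$ at the points above $\infty$, with $\sum\lambda_p=0$ on each component of $C$. Place $V=F_0$ at the other marked points.

Apply Lemma \ref{gen} to the span of the $\alpha^i$. It shows that the blocks are the functionals annihilated by the regular functions on $C^\circ$, acting through the Heisenberg algebra on $K=\bigoplus_p\C((t_p))$, where $t_p$ is the local coordinate. These operators commute, by the residue theorem. Let $K_+=\bigoplus_p\C[[t_p]]$. The regular functions lying in $K_+$ are the locally constant ones, and they act as zero. The quotient of $K$ by $K_+$ and the regular functions is $H^1(C,\cO_C)$. By the Poincar\'e--Birkhoff--Witt theorem, the space of blocks is dual to the symmetric algebra of $H^1(C,\cO_C)$.

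Suppose that \eqref{crit} holds for a module $P$. By \eqref{length}, some $\gamma_O>0$ or some $c_O\ge2$. In the first case $\Hom(X,P')$ is infinite-dimensional, which is impossible because $X$ is finitely generated. In the second case we can take $(\lambda_p)=(\lambda,-\lambda,0,\dots,0)$. Then $P'$ has the weight $\lambda^2$ for every $\lambda\in\C$, which is also impossible.
\end{proof}

\begin{proof}[Proof of (2)]
After the vacuum insertion is removed, $C$ is a three-pointed sphere. Let $X$ be any Verma module. By Lemma \ref{gen}, the blocks are the functionals annihilated by the vector fields regular outside the three points. These vector fields form a complement to $\bigoplus_pt_p\C[[t_p]]\partial_{t_p}$ in $\bigoplus_p\C((t_p))\partial_{t_p}$. So the space of blocks is one-dimensional. If \eqref{crit} held, every complex number would be a weight of $P'$.
\end{proof}

\begin{proof}[Proof of (3)]
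Consider the $\beta\gamma$-system in which both generators have weight $1/2$. Its current $J$ satisfies $J_1J=-\mathbf 1$. The subspace of charge $q$ has lowest weight $|q|/2$. The sum of the subspaces with $q\in6\Z$ is the fixed-point algebra of a cyclic group of order $6$. It is a vertex operator algebra of CFT type, and it is simple by \cite{DM}. Let $V$ be its third tensor power, and regard $J=(J^1,J^2,J^3)$ as a vector of currents.

For a triple $\phi$ of functions whose sixth powers are nonzero and rational, put
\[
\Delta_\phi(x)=\exp\Big(\sum_{n\ge0}\frac{(\log\phi)^{(n)}(x)}{n!}\cdot J_n\Big).
\]
This operator is multiplicative in $\phi$. For $l\in(\frac16\Z)^3$, Li's construction \cite{Li2} gives an irreducible weak module $V^{(l)}$ on the space $V$, with vertex operators $Y(\Delta_{x^l}(x)v,x)$. On it, $L(0)$ is replaced by $L(0)+l\cdot J_0-l\cdot l/2$. So $V^{(l)}$ is a module if all coordinates of $l$ have absolute value less than $1/2$. If some coordinate has absolute value greater than $1/2$, the weights are unbounded below.

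Place $V^{(l_1)},\dots,V^{(l_n)}$ at points $y_1,\dots,y_n$ with $y_n=0$, and place a module $X$ at $\infty$. Put $l=\sum_jl_j$ and $\phi=x^{-l}\prod_j(x-y_j)^{l_j}$. Then $\Delta_\phi(x)$ is an automorphism of the space of sections regular outside the marked points.

At $y_j$, the function $\phi$ is a power of $t=x-y_j$ times a unit $\exp(\sum_{i\ge0}c_it^i)$. By the commutator formula, the unit acts on vertex operators as conjugation by $\exp(\sum_ic_i\cdot J_i)$. At $\infty$ the function $\phi$ is a unit, and it acts on $X$ by a conjugation of the same kind. Therefore, naturally in $X$,
\[
B(V^{(l_1)}\otimes\cdots\otimes V^{(l_n)}\otimes X)\simeq B(V\otimes\cdots\otimes V\otimes V^{(l)}\otimes X).
\]
If $V^{(l)}$ is a module, the right side is $\Hom(X,(V^{(l)})')$.

If the weights of $V^{(l)}$ are unbounded below, the right side is zero. Indeed, the relations for $v[(x-y_j)^{-1}]$ show that a block is determined by its restriction to the vacuum vectors. This restriction is an invariant pairing of $V^{(l)}$ with $X$. Its radical in $V^{(l)}$ contains all vectors of sufficiently low weight, so by irreducibility the pairing vanishes.

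Now take $M_j=V^{(l_j)}$, where
\[
l_1=\tfrac13(-1,1,1),\qquad l_2=\tfrac13(1,-1,1),\qquad l_3=\tfrac13(1,1,-1).
\]
Each $l_i+l_j$ with $i\neq j$ has a coordinate equal to $2/3$, so $M_i\boxtimes M_j=0$. On the other hand, $l=l_1+l_2+l_3=\frac13(1,1,1)$. For $g=1$ and $h=(12)$, the surface $C$ is a sphere with four marked points. So \eqref{crit} gives $(M_1\otimes M_2)\boxtimes T_{(12)}(M_3)\simeq T_{(12)}(V^{(l)})$, which is irreducible.
\end{proof}

\begin{remark}
Theorem D concerns tensor products in the grading-restricted category. We do not decide whether some form of \eqref{old} survives for arbitrary modules when products are taken among weak or topological modules. If $V$ is not $C_2$-cofinite and $\ell(g)+\ell(h)\neq\ell(gh)$, Theorem A still describes the intertwining maps, but we give no criterion for a tensor product to exist.
\end{remark}

\end{document}
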